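\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact energy change and self-acceleration threshold\\
for a relativistic charge in a population-inverted atomic gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the initial-value problem for a relativistic charge in an ultracold gas with any number of
electric and magnetic transitions, normal or inverted. Within linear response, the force at any time
is given by a single contour integral. Its behavior is governed by one number $\sigma\geq0$, which is
found from an algebraic equation. For $\sigma=0$ the force tends to a stationary value, which is a
drag under an explicit condition. For $\sigma>0$ there is no stationary regime, and the maxima of the
net energy gain grow exponentially at the rate $\sigma$, ionization losses included. We derive
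matching upper and lower bounds on $\sigma$. They put the threshold inversion below the one required
by the Cherenkov condition by a factor of about $8\omega_0/\Gamma$, where $\omega_0$ and $\Gamma$ are
the frequency and width of the line. A finite-time bound shows, however, that a single particle loses
energy in a sodium condensate of the usual size, even at complete inversion.
\end{abstract}

\maketitle

\section{Introduction}

The passage of a fast charge through matter is one of the oldest subjects of macroscopic
electrodynamics. For a medium in equilibrium, the ionization and Cherenkov losses are both contained
in the theory of Fermi and Sternheimer \cite{Fermi,Sternheimer,LL}. A medium with inverted
populations can also give energy to the charge. This effect was predicted by Sch\"achter
\cite{Schachter} and was studied, theoretically and experimentally, for trains of microbunches
\cite{Banna}. The amplification of the wake behind a charge was analyzed for a medium with two
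resonances \cite{Tyukhtin} and for waveguides \cite{Voin}. These calculations deal with a stationary
field, which moves rigidly with its source.

Alkali-metal gases with Bose-Einstein condensates (BECs) are attractive in this respect, because their
lines are narrow and their populations can be controlled. Slyusarenko and Sotnikov \cite{SS} calculated the
stationary energy change of a charge in such a gas, keeping the frequencies at which the Cherenkov
condition holds. For one resonance they obtained $|d\mathcal E/dx|\sim e^2\omega_0\Gamma/c^2$. They
concluded that a multi-component condensate accelerates the particle if this condition is met on an
inverted hyperfine transition and fails on the normal ones.

Two questions remain. First, a charge also exchanges energy with the transitions that violate the
Cherenkov condition, so the sign of the total change has to be found. Second, an inverted gas
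amplifies waves, so a stationary field need not be established at all. We answer both questions by
solving the problem with initial conditions. This gives the total energy change at all times, a
necessary and sufficient condition for an unbounded gain, and the threshold of this gain with explicit
error bounds.

Several ingredients are known. The suddenly started charge goes back to Tamm \cite{Tamm}, and its
transient loss in an equilibrium quark-gluon plasma was studied in Ref.~\cite{Peigne}. Integration
over imaginary frequencies is the standard method of the stationary theory \cite{LL}. The relation
between colliding roots and absolute instability is due to Briggs \cite{Briggs} (see
Ref.~\cite{Nistad} for active dielectrics). The leading term of the growth rate found below is that of
a weak pulse in a resonant amplifier \cite{Crisp,Safian}, observed along the particle trajectory.

\section{Formalism}

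We consider a uniform isotropic gas of atoms at rest, in linear response and in the dipole
approximation. In terms of the Laplace variable $s=-i\omega$, its permittivity and permeability are
\begin{equation}\label{eps}
 \epsilon(s)=1+\sum_{j\in e}\frac{A_j}{D_j(s)},\qquad
 \mu(s)=1+\sum_{j\in m}\frac{A_j}{D_j(s)},\qquad
 D_j(s)=(s+\Gamma_j/2)^2+\omega_j^2 .
\end{equation}
The finite sums run over the electric and magnetic transitions, with frequencies $\omega_j$ and widths
$\Gamma_j$. The strength of a transition is $A_j=8\pi\omega_j|d_j|^2(\nu_j^--\nu_j^+)/\hbar$, summed
over degenerate sublevels. Here $d_j$ is the matrix element of one component of the dipole moment, and
$\nu_j^\mp$ are the densities of atoms in the lower and upper states. An inverted transition has
$A_j<0$. The permeability is needed because hyperfine transitions are magnetic. As in
Ref.~\cite{Sternheimer}, the ionization continuum is represented by effective oscillators.

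For a particle with velocity $v=\beta c$ and Lorentz factor $\gamma$ we introduce
\begin{equation}\label{sums}
 b=\frac{\beta}{1-\beta},\quad A=\sum_jA_j,\quad \bar A=\sum_j|A_j|,\quad
 B=\sum_j\kappa_jA_j,\quad \eta=\sum_j\frac{|A_j|}{\omega_j^2},
\end{equation}
where $\kappa_j=1$ for electric and $\kappa_j=\beta^2$ for magnetic transitions. We make two
assumptions:
\begin{itemize}
\item[(i)] The gas is dilute and its lines are narrow: $\eta\leq0.1$ and $0<\Gamma_j\leq0.1\,\omega_j$.
\item[(ii)] Uniform oscillations of the gas are damped, i.e., the zeros of $\epsilon$ and $\mu$ lie in
$\re s<0$. No zero of one function is a pole of the other.
\end{itemize}
Amplification of traveling waves is allowed. We write $n=\sqrt{\epsilon\mu}$ and $\zeta=n/\epsilon$,
with $n\to1$ at $s\to\infty$.

At $t=0$ a charge $q$ starts from the origin along the $z$ axis and leaves an opposite charge at rest.
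Its motion is taken to be uniform, so that $\mathbf j=q\mathbf v\,\delta(\mathbf x-\mathbf vt)$ for
$t>0$. There is no field at $t<0$. Let $F(t)$ be the force on the particle along $\mathbf v$, minus its
value in vacuum. The energy received from the gas is
\begin{equation}
 \Delta\mathcal E(t)=v\int_0^tF(t')\,dt'.
\end{equation}
By causality, only the gas in the spheroid $|\mathbf x|+|\mathbf x-\mathbf vt|\leq ct$ contributes.
Hence the results also apply to a finite uniform cloud that contains this spheroid, whose length is
$ct$ and whose width is $ct/\gamma$.

As usual \cite{LL}, we restrict the transverse wave numbers to $k_\perp<K$ and drop the terms that
vanish at $\Lambda\equiv\gamma vK\to\infty$. Harder collisions occur with practically free electrons
and only add a constant drag.

The Maxwell equations give for the Fourier-Laplace transform of the field
\begin{equation}
 E_z(\mathbf k,s)=-\frac{4\pi qv}{s+ik_zv}\,
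 \frac{c^2k_z^2+s^2\epsilon\mu}{s\epsilon\,(c^2k^2+s^2\epsilon\mu)} .
\end{equation}
We describe the force by the function
\begin{equation}\label{Gdef}
 G(p)=\frac{v^2}{q^2}\,p\int_0^\infty e^{-pt}F(t)\,dt .
\end{equation}
Taking the field at $\mathbf x=\mathbf vt$ amounts to setting $s=p-ik_zv$. With $w=v^2k_\perp^2$ we
get, for large real $p$,
\begin{equation}\label{double}
 G(p)=\int_0^{v^2K^2}dw\int_{p-i\infty}^{p+i\infty}\frac{ds}{2\pi i}
 \left[\frac{a}{s\epsilon\,(w-a)}-\frac{a_0}{s\,(w-a_0)}\right],
\end{equation}
where $a=(s-p)^2-\beta^2s^2\epsilon\mu$ and $a_0=(s-p)^2-\beta^2s^2$.

The integrand is $O(s^{-3})$, so the contour can be closed to the right. On the line $\re s=p$ we have
$\re(w-a_0)\geq\beta^2p^2$, while $a-a_0=-\beta^2A+O(1/s)$ is bounded. By Rouch\'e's theorem, $w-a$
has exactly one zero in $\re s>p$, as does $w-a_0$. This zero is real and simple, and it contributes
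$a/(s\epsilon\,\partial_sa)$. We take its position as the integration variable, so that
$dw=\partial_sa\,ds$. The lower limit $w=0$ becomes the root $s_0(p)$ of the equation
\begin{equation}\label{root}
 \psi(s)\equiv s\,[1-\beta n(s)]=p,\qquad s_0(p)=\frac{p}{1-\beta}+O(1/p).
\end{equation}
The upper limit exceeds its vacuum value by $\beta^2A\gamma^2/2\Lambda$ to leading order. The integrand
there is $\Lambda/\gamma^2$, so this shift contributes $\beta^2A/2$. As a result,
\begin{equation}\label{G}
 G(p)=\int_{s_0(p)}^{\Lambda}\frac{a\,ds}{s\epsilon}
 -\int_{p/(1-\beta)}^{\Lambda}\frac{a_0\,ds}{s}+\frac{\beta^2A}{2}.
\end{equation}

Inserting the Laurent series of $1/\epsilon$, $\mu$ and $s_0$, one sees that $G-B\ln(p/\Lambda)$ is
holomorphic at $p=\infty$, and that the terms nonlinear in the $A_j$ are $O(p^{-2})$. Thus $F(t)$ is a
multiple of $\ln t$ plus an entire function of exponential type, and its nonlinear part vanishes at
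$t=0$.

Both integrands in Eq.~(\ref{G}) vanish at their lower limits. Differentiating twice and using
$s_0-p=\beta s_0n$, we find
\begin{equation}\label{G2}
 G''(p)=2\int_{s_0(p)}^{\Lambda}\frac{ds}{s\epsilon}-2\int_{p/(1-\beta)}^{\Lambda}\frac{ds}{s}
 +2\beta\,\zeta(s_0)\,s_0'(p)-2b .
\end{equation}
By Eq.~(\ref{Gdef}), $G''$ is the Laplace transform of $(v^2/q^2)\,t^2\,dF/dt$. It is holomorphic at
infinity, so the inversion integral may be taken around a large circle. We integrate the first two
terms by parts and substitute $p=\psi(s)$. This gives
\begin{equation}\label{time}
 \frac{dF}{dt}=\frac{2q^2}{v^2t^3}\left[\oint\frac{ds}{2\pi i}
 \left(\frac{1}{s\epsilon}+\beta t\,\zeta\right)e^{t\psi(s)}-1\right],
\end{equation}
where the circle encloses all singularities. Equations (\ref{G}) and (\ref{time}) solve the problem to
all orders in the density and for strengths $A_j$ of either sign.

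\section{Energy change of the particle in the gas}

According to Eq.~(\ref{root}), $s_0(p)$ is a branch of the algebraic function defined by
\begin{equation}\label{alg}
 (s-p)^2=\beta^2s^2\epsilon(s)\mu(s).
\end{equation}
After the denominators are cleared, the leading coefficient in $s$ is $1-\beta^2$. Hence $s_0$ is
finite for finite $p$, and its only singularities are finitely many algebraic branch points. We define
\begin{equation}\label{sigma}
 \sigma=\min\{x\geq0:\ s_0(p)\text{ is holomorphic in }\re p>x\}.
\end{equation}

Let $\re p\geq\sigma$. Then $s_0$ is not a pole of $\epsilon$ or $\mu$, since the left side of
Eq.~(\ref{alg}) is finite. It is not a zero of either, since that would give $s_0=p$, contrary to
assumption (ii). Also, $s_0=0$ is possible only at $p=0$. Two facts follow.

First, for real $p>\sigma$ the quantities $s_0$, $n(s_0)$, $\zeta(s_0)$ and $s_0'=1/\psi'(s_0)$ are real
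and do not vanish. They are therefore positive, as they are at $p\to+\infty$. In particular, $s_0>p$.

Second, $G$ is holomorphic in $\re p>\sigma$. On the line $\re p=\sigma$ the function (\ref{G2}) has only
integrable singularities, namely powers with exponent above $-1$ and possibly a logarithm at $p=0$. It
decays as $p^{-2}$. We may therefore move the inversion contour to this line, and the Riemann-Lebesgue
lemma gives
\begin{equation}\label{RL}
 t^2\,dF/dt=o(e^{\sigma t}),\qquad t\to\infty .
\end{equation}

\subsection{Stationary regime}

If $\sigma=0$, then Eq.~(\ref{RL}) shows that $F(t)=F_\infty+o(1/t)$, and Eq.~(\ref{Gdef}) gives
$F_\infty=(q^2/v^2)\,G(+0)$. The limit $\ell=s_0(+0)$ is the largest nonnegative root of $\psi(s)=0$.
If $\ell=0$, the term $p^2\ln s_0$ in Eq.~(\ref{G}) tends to zero because $s_0>p$. In either case we obtain
\begin{equation}\label{stat}
 F_\infty=-\frac{q^2}{v^2}\left\{\int_\ell^\Lambda
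 \left[1-\frac1\epsilon+\beta^2(\mu-1)\right]s\,ds+\frac{\ell^2}{2\gamma^2}-\frac{\beta^2A}{2}\right\}.
\end{equation}
For a passive gas with $\mu=1$ this is the Fermi-Sternheimer formula. We have shown that it remains
valid for an amplifying gas whenever $\sigma=0$.

Let us find its sign. With $\chi=\epsilon-1$ we have $1-1/\epsilon=\chi-\chi^2/\epsilon$. For $s\geq0$
one has $D_j\geq s^2+\omega_j^2$ and $\epsilon\geq1-\eta$. The Minkowski and Cauchy-Schwarz inequalities
give
\[
 \int_0^\infty\frac{\chi^2}{\epsilon}\,s\,ds\leq\frac{1}{2(1-\eta)}
 \Big(\sum_j\frac{|A_j|}{\omega_j}\Big)^2\leq\frac{\eta\bar A}{2(1-\eta)}<0.06\,\bar A .
\]
The integral $\int_\ell^\Lambda s\,ds/D_j$ differs from $\ln[\Lambda/(\omega_j^2+\ell^2)^{1/2}]$ by at
most $(1/2+\pi/4)\Gamma_j/\omega_j<0.13$. If $\ell>0$, then
$(\beta\gamma)^{-2}=n^2(\ell)-1\leq(1+\eta)\bar A/\ell^2$, so that $\ell^2\leq2\gamma^2\bar A$.

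Let $\omega_M$ be an upper bound for all $\omega_j$, and let $B>0$. We compare each logarithm with the
one for $\omega_M$. The difference lies between $0$ and $\ln(\omega_M/\omega_j)$. Therefore
\begin{equation}\label{M}
 F_\infty\leq-\frac{q^2}{v^2}(M-\bar A),\qquad
 M=B\ln\frac{\Lambda}{\sqrt{\omega_M^2+2\gamma^2\bar A}}
 -\sum_{A_j<0}|A_j|\ln\frac{\omega_M}{\omega_j}.
\end{equation}

A model with one inverted line and nothing else has $B<0$, and then Eq.~(\ref{stat}) describes the
acceleration predicted in Ref.~\cite{Schachter}. For atoms with $Z$ electrons and total density $\nu$, however,
the Thomas-Reiche-Kuhn sum rule gives
\begin{equation}\label{TRK}
 \sum_{j\in e}A_j=4\pi e^2Z\nu/m_e
\end{equation}
for any populations. Below we use the condition
\begin{equation}\label{D}
 B>0,\qquad M>5\bar A,
\end{equation}
and verify it for sodium. We come to the first result.

\emph{If $\sigma=0$, the force tends to the value (\ref{stat}). Under condition (\ref{D}) this force is
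a drag, whichever transitions satisfy the Cherenkov condition.}

\subsection{Paths of the size of a condensate}

We now bound the force at finite times, for any $\sigma$. Assumption (ii) is not used in this
subsection. Put $\tau=(1-\beta)t$ and write $F=\sum_{N\geq1}F_N$, where $F_N$ is of order $N$ in the
strengths $A_j$. The inverse Laplace transform of $1/D_j$ is
$f_j(t)=e^{-\Gamma_jt/2}\sin(\omega_jt)/\omega_j$. The energy of a damped oscillator decreases, so
$|\dot f_j|\leq1$ and $|f_j|\leq\min(t,1/\omega_j)$.

In the first order, the shift of the lower limit in Eq.~(\ref{G}) does not contribute. We substitute
$s=p/\lambda$ and use the fact that $s^2/(pD_j)$ is the transform of $\dot f_j(\lambda t)$. This gives
$F_1=-(q^2/v^2)\sum_jA_jL_j$, where
\begin{equation}\label{L}
 L_j=\kappa_j\left[\ln(\Lambda\tau)+C-J_j(\tau)\right]-\frac{\beta^2}{2}
 -\int_0^{1-\beta}(2-\lambda)\dot f_j(\lambda t)\,d\lambda,\qquad
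 J_j(\tau)=\int_0^\tau\frac{1-\dot f_j(t')}{t'}\,dt' .
\end{equation}
Here $C$ is Euler's constant, and the integral over $\lambda$ is absent for magnetic transitions. The
last two terms of $L_j$ together do not exceed $3/2$ in absolute value.

For $\omega_j\tau\leq1$ the oscillator equation gives
$0\leq J_j\leq\Gamma_j\tau+(\omega_j^2+\Gamma_j^2/4)\tau^2/4<C$. For $\omega_j\tau>1$ we have
\[
 J_j(\tau)=J_j(1/\omega_j)+\ln(\omega_j\tau)-\int_{1/\omega_j}^\tau\dot f_j(t')\,\frac{dt'}{t'} .
\]
By the second mean value theorem, the last integral equals $\omega_j[f_j(t_1)-f_j(1/\omega_j)]$ for some
$t_1$. It thus lies between $-1.85$ and $1$. In both cases
\begin{equation}\label{Lb}
 |L_j-\kappa_j\ln(\Lambda\tau_j)|\leq3.35,\qquad \tau_j=\min(\tau,1/\omega_j).
\end{equation}

For the higher orders we use Eq.~(\ref{time}). At fixed $t$, its integral is the inverse Laplace
transform, taken at the time $\tau$, of
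\[
 H(s)=\left(\frac1{s\epsilon}+\beta t\,\zeta\right)e^{-\beta ts(n-1)} .
\]
Each term in the expansion of $H$ is a product of factors $1/D_j$, $s/D_j$ and $1/s$, and so
corresponds to a convolution. The bounds $|f_j|\leq t$ and $|\dot f_j|\leq1$ allow us to majorize it by
replacing $A_j/D_j$ with $|A_j|/s^2$ and every coefficient with its absolute value.

Let $\xi=\bar A/s^2$. The series for $1/\epsilon$ and $\zeta$ are majorized by $(1-\xi)^{-1}$. The series
for $n-1$ is majorized by $(1-\xi)^{-1/2}-1$, and hence by $\xi/[2(1-\xi)]$. A majorant of $H$ is therefore
\[
 \frac{1/s+\beta t}{1-\xi}\exp\frac{\beta ts\,\xi}{2(1-\xi)}
 =\Big(\frac1s+\beta t\Big)\sum_{N\geq0}\xi^N\sum_{l=0}^N\binom Nl\frac{(\beta ts/2)^l}{l!}.
\]
The inverse transform of $(1/s+\beta t)s^{l-2N}$ is at most $t\,\tau^{2N-l-1}/(2N-l-1)!$, since
$\tau+\beta t=t$. Moreover, $l!\,(2N-l-1)!\geq N!\,(N-1)!$. Summing over $l$ by the binomial formula, we get
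\[
 \left|\frac{dF_N}{dt}\right|\leq\frac{2q^2\bar A}{v^2t}\,\frac{y^{N-1}}{N!\,(N-1)!},
 \qquad y=(1-\beta)\bar At^2 .
\]
Since $F-F_1$ vanishes at $t=0$, it follows that
\begin{equation}\label{rem}
 |F-F_1|\leq\frac{q^2\bar A}{v^2}\sum_{l\geq1}\frac{y^l}{l\;l!\,(l+1)!}.
\end{equation}
For $y\leq1$ the sum is less than $0.55$. Averaging over the path lowers each $\ln\tau_j$ by at most
unity. Equations (\ref{Lb}) and (\ref{rem}) then give
\begin{equation}\label{finite}
 \left|\frac{\Delta\mathcal E(t)}{vt}+\frac{q^2}{v^2}\sum_j\kappa_jA_j\ln(\Lambda\tau_j)\right|
 \leq\frac{5q^2\bar A}{v^2},\qquad y\leq1 .
\end{equation}
If $B>0$ and $\tau\geq1/\omega_M$, the sum in this formula is at least $M$. This is the second result.

\emph{Under condition (\ref{D}) the particle loses energy on every path with}
\begin{equation}\label{range}
 \frac{v}{(1-\beta)\,\omega_M}\leq vt\leq\frac{v}{\sqrt{(1-\beta)\bar A}} .
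\end{equation}
\emph{The mean loss per unit length is at least $(q^2/v^2)(M-5\bar A)$.}

As an example, take an electron with $\beta=0.99$ in sodium with $\nu=10^{14}$~cm$^{-3}$. Let the atoms
be in any isotropic mixture of the $3s$ and $3p$ states. In units of
$4\pi e^2\nu/m_e=3.2\times10^{23}$~s$^{-2}$, Eq.~(\ref{TRK}) gives $B=11$, the magnetic strengths being
negligible. The inverted $D$ lines at $2.1$~eV have a total strength of at most $1/3$, so
$\bar A\leq35/3$. We take $\hbar\Lambda=1$~MeV and $\hbar\omega_M=3$~keV, which is well above the $K$ edge.

Then $M>61$ and $5\bar A<59$, so condition (\ref{D}) holds. The range (\ref{range}) covers all paths
from $10$~nm to $1.5$~mm. With a mean excitation energy of about $0.15$~keV, the sum in
Eq.~(\ref{finite}) corresponds to a loss of about $5\times10^{-3}$~eV/cm. This is the ordinary
ionization loss, and Eq.~(\ref{finite}) shows that no collective effect compensates for it on these
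paths. In particular, the hyperfine scheme of Ref.~\cite{SS} does not accelerate a single particle in
such a condensate. The conclusion does not concern the extended bunches of Ref.~\cite{Banna}, for which
the gain is coherent and the ionization loss is not.

\subsection{Condition for the particle acceleration}

Now let $\sigma>0$. There is a branch point $p_*$ with $\re p_*=\sigma$. At $s_*=s_0(p_*)$ the function
$\psi$ is holomorphic and $\zeta$ is finite and nonzero. Hence $\psi'(s_*)=0$, and $s_0'$ is unbounded
near $p_*$. By Eq.~(\ref{G2}), $G$ is singular at $p_*$.

Suppose that $\Delta\mathcal E(t)\leq E_0e^{\alpha t}$ for all $t$, with some constant $E_0$ and some
$0<\alpha<\sigma$. The nonnegative function $\varphi=E_0e^{\alpha t}-\Delta\mathcal E$ has the transform
\[
 \hat\varphi(p)=\frac{E_0}{p-\alpha}-\frac{q^2}{v}\,\frac{G(p)}{p^2}.
\]
Its abscissa of convergence is at least $\sigma$, because of the singularity at $p_*$. By Landau's
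theorem \cite{Widder}, the Laplace transform of a nonnegative function is singular at the real point of
its line of convergence. Since $\hat\varphi$ is holomorphic in $\re p>\sigma$, the real point $p=\sigma$
must itself be a branch point of $s_0$.

For real $p>\sigma$ both $s_0'$ and $\zeta$ are positive. Thus $G''\to+\infty$ as $p\to\sigma+0$, while
$G$ and $G'$ stay bounded. This gives $\hat\varphi''\to-\infty$, which contradicts
$\hat\varphi''=\int_0^\infty t^2\varphi\,e^{-pt}dt\geq0$. Together with Eq.~(\ref{RL}), this proves that
\begin{equation}\label{growth}
 \limsup_{t\to\infty}e^{-\alpha t}\Delta\mathcal E(t)=+\infty\quad\text{for all }\alpha<\sigma,
 \qquad \Delta\mathcal E(t)=o(e^{\sigma t}).
\end{equation}
The first relation concerns $\Delta\mathcal E$ with its sign, so it describes a net gain. We arrive at
the main result.

\emph{A stationary force is established if and only if $\sigma=0$. Under condition (\ref{D}), the net
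energy gain is unbounded if and only if $\sigma>0$. Its maxima then grow exponentially at the rate
$\sigma$.}

If the line $\re p=\sigma$ contains just one conjugate pair of branch points, and $\psi''(s_*)\neq0$,
the amplitude is also easily found. Near $p_*$ we have $s_0'\simeq[2\psi''(s_*)(p-p_*)]^{-1/2}$, which
fixes the sign of the root below. We apply Watson's lemma to Eq.~(\ref{G2}) and integrate twice over
time:
\begin{equation}\label{asym}
 \Delta\mathcal E(t)=\frac{4q^2}{c\,t^{5/2}}\,
 \re\frac{\zeta(s_*)\,e^{p_*t}}{p_*^2\sqrt{2\pi\psi''(s_*)}}+O\big(t^{-7/2}e^{\sigma t}\big).
\end{equation}
The equation $\psi'=0$ states that a group velocity equals $v$. Part of the radiation emitted at the
start therefore travels with the particle and is amplified by the gas. Its phase slips relative to the
particle, so the exit point must be chosen at an accelerating phase.

\subsection{Growth rate and threshold}

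It remains to express $\sigma$ through the parameters of the atoms. The bounds below do not require the
normal lines to be resolved from one another.

\emph{Lower bound.} Let $\beta\geq1/2$. Choose an inverted line, electric or magnetic, with strength
$-\Omega^2$, frequency $\omega_0$ and width $\Gamma$. Put
\begin{equation}\label{theta}
 r=\frac{\Omega\sqrt b}{2},\qquad \eta_0=\sum_{j\neq0}\frac{|A_j|}{|\omega_j^2-\omega_0^2|},\qquad
 \theta=\frac{3r+\Gamma}{\omega_0}+\frac{b\,\eta_0\,\omega_0}{r}.
\end{equation}
Assume that $\theta\leq1/30$ and that $|\omega_j-\omega_0|\geq r$ for all other lines. We write
$u=s+\Gamma/2=i\omega_0+rz$. Let $z$ range over the connected set $T$ formed by the real ray $z\geq1/2$
and the disk $|z-2|\leq1/4$. We also denote $Q=|z|+1/|z|\geq2$.

The chosen line alone would give the index $n_0=\sqrt{1-X}$, where $X=\Omega^2/(u^2+\omega_0^2)$. One has
the identity
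\begin{equation}\label{ident}
 \frac{\psi}{1-\beta}=s+\frac{r^2}{u-i\omega_0}+\frac{r^2}{u+i\omega_0}
 +bu\Big(1-n_0-\frac X2\Big)-\frac{b\Gamma}{2}(1-n_0)+bs\,(n_0-n).
\end{equation}
On $T$ we have $|u+i\omega_0|\geq\max(|u|,1.99\,\omega_0)$. Hence $b|uX|\leq4r/|z|$ and
$|X|\leq2.02\,r/(b|z|\omega_0)<0.05$. It follows that $|1-n_0|\leq0.53|X|$ and
$|1-n_0-X/2|\leq|X|^2/7$. The third, fourth and fifth terms of Eq.~(\ref{ident}) together are then
bounded by $rQ\,(2.6\,r+0.6\,\Gamma)/\omega_0$.

For the other lines, $|\im u-\omega_0|\leq r/4$ gives $|D_j|\geq0.74\,|\omega_j^2-\omega_0^2|$. Thus
$|n^2-n_0^2|\leq1.5\,\eta_0$ and $|n-n_0|\leq\eta_0$. Since $|s|\leq\omega_0Q$, the last term is at most
$b\eta_0\omega_0Q$. Altogether,
\begin{equation}\label{jouk}
 \frac{\psi}{1-\beta}=i\omega_0-\frac\Gamma2+r\Big[z+\frac1z+\rho(z)\Big],\qquad|\rho(z)|\leq\theta Q .
\end{equation}

The real part of the bracket is at least $2(1-\theta)$ on the ray. On the disk it is at least
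$2.19-2.7\theta$, which is larger. On the boundary of the disk,
\[
 |z+1/z-5/2|\geq5/28>5.2\,\theta\geq|\rho(z)-\rho(1/2)| .
\]
By Rouch\'e's theorem, $\psi$ takes inside the disk the same value as at $z=1/2$.

If $\re\psi>\sigma$ held on all of $T$, the identity $s_0(\psi(s))=s$ would continue from infinity to
all of $T$. Then $\psi$ would be one-to-one on $T$, and we have just seen that it is not. Hence $\sigma$
is at least the minimum of $\re\psi$ on $T$, so that
\begin{equation}\label{lower}
 \sigma\geq(1-\theta)\,\Omega\sqrt{\beta(1-\beta)}-(1-\beta)\,\Gamma/2 .
\end{equation}

\emph{Upper bound.} Here let $\Omega^2$ be the sum of $|A_j|$ over all inverted lines, $\omega_0$ the
lowest of their frequencies, and $\Gamma$ the smallest width in the gas. With $r=\Omega\sqrt b/2$ as
before, assume that
\begin{equation}\label{thetap}
 \theta'=\frac{3r+\Gamma}{\omega_0}+2b\eta+\frac1b\leq\frac1{30}.
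\end{equation}
We estimate $\psi$ on the line $\re u=x$, where $u=s+\Gamma/2$ and $x=\max(r,\Gamma/5)$. We have
$D_j=(u+g_j)^2+\omega_j^2$ with $g_j\geq0$, and therefore
\begin{equation}\label{elem}
 |D_j|\geq2(x+g_j)\,\omega_j,\qquad
 \frac{x\,\omega_j^2}{|D_j|^2}\leq\re\frac{u}{D_j}\leq\frac1{2x}+\frac3{4\omega_j}.
\end{equation}
The last inequality follows from the partial fractions of $(u+g_j)/D_j$ and from
$|g_j/D_j|\leq1/(2\omega_j)$.

Let $\Omega_e^2$ and $\eta_e$ be the electric parts of $\Omega^2$ and $\eta$. Let $Y_e$ be the sum of
$A_j\omega_j^2/|D_j|^2$ over the normal electric lines. For these lines
$\sum A_j/|D_j|\leq\sqrt{\eta_eY_e}\leq2\eta_e+Y_e/8$. Equation (\ref{elem}) then gives
\[
 \re(u\epsilon)\geq x(1-h_e+Y_e),\qquad|\epsilon|\leq1+\delta_e+Y_e/8,
\]
where $h_e=(\Omega_e^2/2x^2)(1+3x/2\omega_0)$ and $\delta_e=\Omega_e^2/(2x\omega_0)+2\eta_e$. The same
holds for $\mu$, with the index $m$. The totals obey
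\[
 h\equiv h_e+h_m\leq\frac2b\Big(1+\frac{3x}{2\omega_0}\Big)<0.07,\qquad
 \delta\equiv\delta_e+\delta_m\leq\frac{2x}{b\,\omega_0}+2\eta<0.01 .
\]

By the same estimates, $u\epsilon$ and $u\mu$ have positive real parts throughout $\re u\geq x$, so $n$
is holomorphic there. For two numbers with positive real parts,
$\re\sqrt{z_1z_2}\geq\sqrt{\re z_1\re z_2}$. Consequently,
\[
 \re(sn)\geq x\sqrt{(1-h_e+Y_e)(1-h_m+Y_m)}
 -\frac\Gamma2\sqrt{(1+\delta_e+Y_e/8)(1+\delta_m+Y_m/8)} .
\]
The right side increases with $Y_e$. Indeed, the squared ratio of the derivatives of its two terms is
\[
 \Big(\frac{2x}{\Gamma}\Big)^2\,\frac{1-h_m+Y_m}{1+\delta_m+Y_m/8}\;
 \frac{64\,(1+\delta_e+Y_e/8)}{1-h_e+Y_e}\geq0.16\times0.9\times8>1 .
\]
The same is true for $Y_m$. Setting both to zero, we get
$\re(sn)\geq x\sqrt{1-h}-(\Gamma/2)(1+\delta/2)$. Thus, on the whole line,
\[
 \frac{\re\psi}{1-\beta}\leq x-\frac\Gamma2+bx\Big(\frac h2+\frac{h^2}7\Big)+\frac{b\Gamma\delta}4
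 \leq2x-\frac\Gamma2+x\Big(\frac{4x}{\omega_0}+2.5\,b\eta+\frac{0.6}{b}\Big)
 \leq2x(1+\theta')-\frac\Gamma2 .
\]

While $\re p$ exceeds the supremum of $\re\psi$ on the line, no root of $\psi=p$ can cross the line or
go to infinity. The number of roots to its right is therefore one, as it is for large $p$. This root
is simple, so it is holomorphic in $p$. If $x=\Gamma/5$, the bound on $\re\psi$ is negative. Otherwise
$x=r$. In both cases
\begin{equation}\label{upper}
 \sigma\leq\max\Big\{0,\ (1+\theta')\,\Omega\sqrt{\beta(1-\beta)}-(1-\beta)\,\Gamma/2\Big\}.
\end{equation}

\emph{Threshold.} Suppose that there is one inverted line and that it is the narrowest. This covers
both the two-level model and the hyperfine scheme of Ref.~\cite{SS}. The bounds (\ref{lower}) and
(\ref{upper}) then match. Up to relative errors $\theta$ and $\theta'$ in $\Omega$,
\begin{equation}\label{thr}
 \sigma=\max\Big\{0,\ \Omega\sqrt{\beta(1-\beta)}-(1-\beta)\frac\Gamma2\Big\},
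 \qquad\text{and the threshold is}\qquad b\,\Omega^2=\frac{\Gamma^2}{4}.
\end{equation}

Let us compare this with the Cherenkov condition $\beta\re n\geq1$. In the two-level model
$\re n\leq1+\Omega^2/(2\Gamma\omega_0)$ at real frequencies, so that condition requires
$b\Omega^2\geq2\Gamma\omega_0$. This inversion is $8\omega_0/\Gamma$ times the threshold value
(\ref{thr}). Hence the Cherenkov condition is not necessary for acceleration. Moreover, when it holds
on the inverted line and Eq.~(\ref{lower}) applies, we have $\sigma>0$. The stationary regime assumed in
Ref.~\cite{SS} is then never established.

For an estimate, let the sodium atoms of the previous example fill the upper hyperfine level of the
ground state evenly. Each sublevel has the density $\nu/5$, and $\sum|d|^2=5\mu_B^2/2$, where $\mu_B$ is
the Bohr magneton. Thus $\Omega^2=4\pi\nu\mu_B^2\omega_0/\hbar$. With $\omega_0=1.1\times10^{10}$~s$^{-1}$
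we get $\Omega\approx1.1\times10^6$~s$^{-1}$, and $\Gamma$ is negligible. The static polarizability of
$24$~\AA$^3$ gives $\eta_0\approx3\times10^{-8}$, so that $\theta\approx0.008$ and $\theta'\approx0.012$.

The bounds fix the growth rate to about one percent, $\sigma\approx1.1\times10^5$~s$^{-1}$. The growth
length $v/\sigma$ is about $3$~km. For an optical two-level transition with
$\Omega=3\times10^{11}$~s$^{-1}$ it is about $1$~cm. Both lengths exceed the range (\ref{range}), in
agreement with the loss found there.

\section{Finding the linewidth from the threshold}

The threshold also carries spectral information. Consider a gas to which Eq.~(\ref{thr}) applies, and
lower its density at fixed velocity and fixed relative populations. Since $r\propto\nu^{1/2}$ and
$\eta,\eta_0\propto\nu$, the errors $\theta$ and $\theta'$ only decrease. Let $\Omega_c$ be a value of
$\Omega$ at which the exponential growth stops. Equations (\ref{lower}) and (\ref{upper}) give
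\begin{equation}\label{width}
 1-\theta\leq\frac{\Gamma}{2\Omega_c\sqrt b}\leq1+\theta' .
\end{equation}
For $\gamma\gg1$ this means $\Gamma\approx2\sqrt2\,\gamma\,\Omega_c$. Unlike the method of
Ref.~\cite{SS}, this relation does not need the Cherenkov condition, and its error bound includes all
other transitions. However, near the threshold the growth length exceeds $v/[(1-\beta)\Gamma]$. For
hyperfine lines Eq.~(\ref{width}) is therefore a relation of principle, not a practical method.

\section{Conclusion}

We have found the force on a relativistic charge started in a gas with any number of normal and
inverted transitions, Eqs.~(\ref{G}) and (\ref{time}). A stationary force exists exactly when
$\sigma=0$, and under condition (\ref{D}) it is a drag. When $\sigma>0$, the particle is driven by its
own amplified radiation, and the maxima of its net gain grow exponentially. The rate is enclosed by
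Eqs.~(\ref{lower}) and (\ref{upper}), and the threshold lies far below the Cherenkov one. On the short
paths available in a sodium condensate, Eq.~(\ref{finite}) shows that the particle loses energy even
at complete inversion.

These results are obtained for linear response and uniform motion, as in Ref.~\cite{SS}. In a real gas
the growth ends when the inversion is depleted, and amplified spontaneous emission may deplete it
before the gain of a single particle exceeds its ionization loss. The maximal attainable energy is
therefore a question for a nonlinear theory.

\end{document}
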